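\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mi}{M^{\mathrm{int}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\var}{var}

\title{Sharp regularity of conformal mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study conformal mappings between manifolds of dimension at least three whose metrics are $C^r$ and have any signature. We determine all $r>0$ for which a continuous mapping that is conformal in the interior and takes boundary to boundary must be $C^{r+1}$ up to the boundary. The answer is $r\neq1$ for Riemannian metrics and $r>1$ for indefinite metrics. In the Riemannian case we need no condition on the image of the boundary. We also prove that causal homeomorphisms between Lorentzian manifolds with Lipschitz metrics are conformal diffeomorphisms. We show that this fails for every H\"older exponent below one.
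\end{abstract}

\maketitle

\section{Introduction}

This article is about the smoothness that a conformal mapping inherits from the two metrics it relates. Lassas and Liimatainen \cite[Theorem 1.1]{LL} used conformal harmonic coordinates to prove the following boundary result. Suppose that $g$ and $h$ are $C^r$ Riemannian metrics, where $r>2$ is not an integer. Suppose also that $F:(M,g)\to(N,h)$ is conformal, locally diffeomorphic and $C^3$ up to the boundary, and that $F(\p M)\subset\p N$. Then $F$ is $C^{r+1}$ up to the boundary. We find the exact range of $r$ for such a result in every signature, assuming only continuity of $F$ at the boundary.

Throughout, $(M,g)$ and $(N,h)$ are pseudo-Riemannian manifolds of dimension
\[
n\geq3,
\]
possibly with boundary. The class $C^r$ is the local H\"older class if $r$ is not an integer, and it has its classical meaning if $r$ is an integer. We allow $r=\infty$ and $r=\omega$, which count as larger than $2$ and satisfy $r+1=r$. A $C^r$ metric is $C^r$ up to the boundary in the charts of a $C^{r+1}$ atlas. We call $F$ \emph{conformal} on an open set if it is $C^1$ there and $F^*h=c\,g$ for a nowhere vanishing function $c$.

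Our main result is the following.

\begin{Theorem}\label{main}
Let $g,h\in C^r$, where $r>0$ and $r\neq1$. Let $F:M\to N$ be a continuous mapping that is conformal in the interior $\Mi$. Assume one of the following:
\begin{enumerate}
\item[(a)] $g$ is Riemannian;
\item[(b)] $r\geq2$;
\item[(c)] $r>1$ and $F(\p M)\subset\p N$;
\item[(d)] $DF$ and $(DF)^{-1}$ are bounded near each point of $\p M$.
\end{enumerate}
Then $F$ is $C^{r+1}$ up to the boundary and $DF$ is invertible at every point of $M$. Consequently the local inverses of $F$ are $C^{r+1}$ as well.
\end{Theorem}

Condition (d) is empty if $\p M=\emptyset$, so the interior result holds in all signatures. If $\Mi$ is connected, in case (a) it is enough that $F$ is nonconstant and $1$-quasiregular in $\Mi$, since such mappings are conformal by \cite[Theorem 1.2]{JLS}.

We next show that the restrictions $r\neq1$ and $r>1$ are necessary.

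\begin{Theorem}\label{sharp}
\begin{enumerate}
\item In every signature there is a conformal $C^1$ diffeomorphism from a manifold with a $C^1$ metric to a flat manifold that is not locally $C^{1,1}$.
\item Let $0<\alpha<1$. In every indefinite signature there are a $C^\alpha$ metric on $\R^n$ and a homeomorphism $F$ of $\R^n$ with these properties: $F$ exchanges the two sides of a hyperplane, it is a smooth isometry off the hyperplane, and it is not locally Lipschitz on either closed half-space.
\item In Lorentzian signature the metric in \textup{(2)} is globally hyperbolic, and $F$ and $F^{-1}$ preserve future directed causal curves and the time separation function.
\end{enumerate}
\end{Theorem}

Thus, for continuous mappings that are conformal in the interior and satisfy $F(\p M)\subset\p N$, the gain of one derivative holds exactly for $r\neq1$ in Riemannian signature and exactly for $r>1$ in indefinite signature. We leave one point undecided: we do not know whether the condition $F(\p M)\subset\p N$ can be removed from (c) when $g$ is indefinite and $1<r<2$.

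Finally we turn to Lorentzian manifolds, where differentiability need not be assumed even in the interior. A \emph{spacetime} is a time oriented Lorentzian manifold without boundary and with a continuous metric. For an open set $U$ we write $x\ll_Uy$ if a piecewise $C^1$ future directed timelike curve in $U$ runs from $x$ to $y$. We write $x\leq_Uy$ if a Lipschitz future directed causal curve does. A homeomorphism $F$ is \emph{causal} if
\[
x\ll_Uy\quad\Longrightarrow\quad F(x)\leq_{F(U)}F(y)
\]
for all open $U$, and $F^{-1}$ has the same property.

\begin{Theorem}\label{causal}
Let $F:(M,g)\to(N,h)$ be a causal homeomorphism between spacetimes.
\begin{enumerate}
\item If $g$ and $h$ are locally Lipschitz, then $F$ is a conformal diffeomorphism of class $C^{1+\alpha}$ for every $\alpha<1$.
\item If $g,h\in C^\alpha$, $0<\alpha<1$, and $F$ is locally bi-Lipschitz, then $F$ is a conformal diffeomorphism of class $C^{1+\alpha}$.
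\end{enumerate}
In particular, if $g,h\in C^r$ with $r>1$, then $F\in C^{r+1}$.
\end{Theorem}

By Theorem \ref{sharp}, part (1) fails for every H\"older exponent below one, and its conclusion cannot be improved to $C^{1,1}$.

\subsection{Comparison with previous literature}
Interior regularity of Riemannian conformal mappings was studied in \cite{Fe76,Re78,Iw82,Sh82,LS14}. Julin, Liimatainen and Salo \cite{JLS} proved it for all $r>0$ with $r\neq1$. Theorem \ref{sharp}(1) shows that their exception is a real one. This differs from the case of isometries, which are $C^2$ for $C^1$ metrics of any signature by Hartman \cite{Ha58}.

At the boundary, the closest result is that of \cite{LL}. For smooth structures see also Frances \cite{Fr08}. Chru\'sciel \cite{Ch10} used null geodesics to prove uniqueness of conformal boundary extensions of Lorentzian metrics, by a method that reaches $C^{1,1}$ metrics. Sbierski \cite{Sb22} treated isometric extensions with Lipschitz metrics by parallel transport. Lemma \ref{null} below draws on both ideas. Sbierski also gave a H\"older counterexample in dimension two, and the phenomenon in Theorem \ref{sharp}(2) is due to him. Our example is a light cone bubbling metric of the kind introduced in \cite{CG12}, and its new feature is (3).

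For smooth metrics, Theorem \ref{causal} goes back to Hawking, King and McCarthy \cite{HKM} and Malament \cite{Ma77}. Recently Braun \cite{Br26} proved that time orientation preserving bi-Lipschitz \emph{isometries} of H\"older or Lipschitz spacetimes gain one derivative. He left open whether the bi-Lipschitz assumption can be dropped for homeomorphisms that preserve the time separation. For $n\geq3$, Corollary \ref{cor} shows that it can if the metrics are Lipschitz, and Theorem \ref{sharp}(3) shows that it cannot in any H\"older class below that.

The works \cite{LL,LS14,JLS,Br26} construct coordinates by solving an invariant equation. We instead apply a Korn type inequality directly to $F$. The inequality is insensitive to the signature and needs no boundary condition. Inequalities of this kind are classical in the stability theory of Liouville's theorem, as is the use of weakly continuous minors; see \cite{Re94,FZ05}. Measuring the differential in BMO is an idea of John \cite{Jo61}. Comparing points by light signals is taken from \cite{HKM}, and shifting causal curves in time is familiar from \cite{CG12}.

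\subsection{Organization of the paper}
Section \ref{sec_local} contains estimates on cubes and the interior result. Section \ref{sec_boundary} proves Theorem \ref{main}, and Section \ref{sec_lorentz} proves Theorem \ref{causal}. The examples of Theorem \ref{sharp} are in Section \ref{sec_examples}. The appendices contain two formulas from conformal geometry and the Korn type inequality.

\section{Conformal mappings on cubes}\label{sec_local}

In this section we show that a conformal mapping is regular on a cube, up to its boundary, as soon as its differential has small mean oscillation there.

Cubes are closed and have sides parallel to the axes. The side length of $Q$ is $\ell(Q)$ and its interior is $Q^\circ$. We write $\norm f_Q^2=\abs Q^{-1}\int_Q\abs f^2$ and
\[
E_k(f;Q)=\inf_{\deg P\leq k}\norm{f-P}_Q,\qquad [f]_{*,Q}=\sup_{R\subset Q}E_0(f;R).
\]
Here $P$ runs over polynomials and $R$ over cubes. The H\"older seminorm is $[f]_{\alpha,Q}$, and $f_Q$ is the mean value. We use two standard facts.
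\begin{itemize}
\item (John--Nirenberg \cite{JN}) $\norm{\,\abs{f-f_Q}^2}_Q\leq C[f]_{*,Q}^2$.
\item (Campanato \cite{Ca64}) Let $k\in\{0,1\}$ and $0<\alpha<1$. If $E_k(f;R)\leq A\ell(R)^{k+\alpha}$ for all $R\subset Q$, then $f\in C^{k+\alpha}(Q)$. If $k=0$, then $[f]_{\alpha,Q}\leq CA$.
\end{itemize}

\begin{Definition}
Let $F:Q\to\R^n$ be Lipschitz, and let $g$ and $H$ be continuous symmetric matrix fields on $Q$. The triple $(F,g,H)$ is \emph{$\Lambda$-admissible} if almost everywhere $DF$, $g$, $H$ and their inverses have norm at most $\Lambda$ and
\begin{equation}\label{eq_conf}
DF^TH\,DF=c\,g
\end{equation}
for some function $c$.
\end{Definition}

In the applications $H=h\circ F$.

\begin{Lemma}\label{quadratic}
Let $(F,g,H)$ be $\Lambda$-admissible on a cube $R$, and let $\omega$ be the oscillation of $(g,H)$ on $R$. Then, with $C=C(n,\Lambda)$,
\[
E_1(DF;R)\leq C\big([DF]_{*,R}^2+E_1(g;R)+E_1(H;R)+\omega^2\big).
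\]
\end{Lemma}

\begin{proof}
Choose $x_0\in R$ at which \eqref{eq_conf} and the bounds hold, and such that $A=DF(x_0)$ satisfies $\abs{A-(DF)_R}\leq E_0(DF;R)$. Let $g_0,H_0,c_0$ be the values at $x_0$, and put $X=DF-A$. The John--Nirenberg inequality gives $\norm{\,\abs X^2}_R\leq C[DF]_{*,R}^2$.

Since $nc=\operatorname{tr}(g^{-1}DF^THDF)$, we have $\abs{c-c_0}\leq C(\abs X+\omega)$. Let $v=A^TH_0(F-Ax)$, so that $Dv=A^TH_0X$. Expanding \eqref{eq_conf} gives
\[
Dv+Dv^T-(c-c_0)g_0=c_0(g-g_0)-A^T(H-H_0)A+O(\abs X^2+\omega^2).
\]
The claim follows from Lemma \ref{korn}, because $E_1(DF;R)\leq CE_1(Dv;R)$.
\end{proof}

\begin{Proposition}\label{epsreg}
Let $0<\alpha<1$. There are $\delta_0>0$ and $C$, depending only on $n,\alpha,\Lambda$, with the following property. If $(F,g,H)$ is $\Lambda$-admissible on $Q$ and
\[
[DF]_{*,Q}\leq\delta_0,\qquad \ell(Q)^\alpha\big([g]_{\alpha,Q}+[H]_{\alpha,Q}\big)\leq1,
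\]
then $F\in C^{1+\alpha}(Q)$ and $\ell(Q)^\alpha[DF]_{\alpha,Q}\leq C$.
\end{Proposition}

\begin{proof}
By scaling we may assume $\ell(Q)=1$. For $0<\rho\leq1$, let $b(\rho)$ be the supremum of $E_0(DF;R)$ over the cubes $R\subset Q$ with $\ell(R)\leq\rho$.

Let $0<\theta<1$. Any cube $R'\subset Q$ with $\ell(R')\leq\theta\rho$ lies in a cube $R\subset Q$ with $\ell(R)=\ell(R')/\theta$. The best affine approximation $P$ of $DF$ in $L^2(R)$ satisfies $\ell(R)\abs{DP}\leq CE_0(DF;R)$. Hence
\[
E_0(DF;R')\leq C\theta E_0(DF;R)+\theta^{-n/2}E_1(DF;R).
\]
By Lemma \ref{quadratic} and $b(\rho)\leq\delta_0$,
\[
b(\theta\rho)\leq C(\theta+\theta^{-n/2}\delta_0)\,b(\rho)+C\theta^{-n/2}\rho^\alpha.
\]
Choose first $\theta$ and then $\delta_0\leq1$ so that the coefficient of $b(\rho)$ is at most $\theta^{(1+\alpha)/2}$. Iteration gives $b(\rho)\leq C\rho^\alpha$, and Campanato's theorem applies.
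\end{proof}

In local arguments we may replace $h$ by $-h$, so from now on we write
\[
F^*h=e^{2\sigma}g.
\]
If a chart is a boundary chart, we extend the metric across the boundary with the same regularity.

\begin{Proposition}\label{higher}
Let $g,h\in C^r$, $r>0$, $r\neq1$. Let $F\in C^1(Q)$ satisfy $F^*h=e^{2\sigma}g$ on the closed cube $Q$. Then $F\in C^{r+1}(Q)$.
\end{Proposition}

\begin{proof}
If $\alpha<1$ and $\alpha\leq r$, then $H=h\circ F\in C^\alpha(Q)$. Proposition \ref{epsreg} applies on all small subcubes, so $F\in C^{1+\alpha}(Q)$. This settles the case $r<1$.

Let $1<s<2$ and $s\leq r$. We know that $F\in C^{1+s/2}(Q)$, and thus $H\in C^s(Q)$. Lemma \ref{quadratic} gives $E_1(DF;R)\leq C\ell(R)^s$ for all $R\subset Q$. Hence $F\in C^{1+s}(Q)$, which settles the case $1<r<2$.

Let $r\geq2$. We have $F\in C^2(Q)$, so \eqref{christoffel} and \eqref{schouten} hold. The latter shows that the distributional Hessian of $\sigma$ is continuous on $Q$. Thus $U=(F,DF,d\sigma)$ is $C^1$, and the two formulas form a system
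\[
DU=\mathcal G(x,U),\qquad \mathcal G\in C^{r-2}.
\]
By induction $U\in C^{r-1}(Q)$. Then the right side of \eqref{christoffel} is $C^{r-1}$, and $F\in C^{r+1}(Q)$.

If $r=\omega$, then $\mathcal G$ is analytic. For $x_0,x_0+v\in Q$ with $v$ small, $U(x_0+v)$ is the value at $t=1$ of the solution of $\dot y=\mathcal G(x_0+tv,y)v$, $y(0)=U(x_0)$. This value is analytic in $v$.
\end{proof}

We record the form of Liouville's theorem that we need.

\begin{Lemma}\label{liouville}
Let $F$ be conformal for constant metrics $g,h$ on a connected open subset of $\R^n$. Then $u=e^{-\sigma}$ is a polynomial, and $F$ is affine if $u$ is constant. If $g$ is Riemannian and $u$ is not constant, then $u=a\abs{x-x_0}_g^2$ for some $a>0$ and $x_0\in\R^n$.
\end{Lemma}

\begin{proof}
By Proposition \ref{higher}, $F$ is smooth. Formula \eqref{schouten} gives $\p_a\p_bu=\psi g_{ab}$ with $\psi=g^{-1}(du,du)/(2u)$. Since third derivatives commute, $\psi$ is constant. This gives the claims about $u$. If $u$ is constant, then \eqref{christoffel} reads $D^2F=0$.
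\end{proof}

\section{Regularity up to the boundary}\label{sec_boundary}

In this section we prove Theorem \ref{main}. We first treat (a) and (d) by blowing up, and then we reduce (b) and (c) to (d).

\subsection{Riemannian and bi-Lipschitz mappings}

\begin{Proposition}\label{uptoboundary}
Let $g,h\in C^\alpha$, $0<\alpha<1$. Let $F$ be continuous on a cube $Q$ and conformal in $Q^\circ$. Assume either that $g$ is Riemannian or that $DF$ and $(DF)^{-1}$ are bounded. Then $F\in C^1(Q)$ and $DF$ is invertible on $Q$.
\end{Proposition}

\begin{proof}
Put $\lambda=e^\sigma$. In both cases $\abs{DF}$, $\abs{(DF)^{-1}}^{-1}$ and $\lambda$ are uniformly comparable in $Q^\circ$. For a cube $R\subset Q^\circ$ define, using the operator norm,
\[
\var(R)=\max_{x,y\in R}\abs{DF(x)DF(y)^{-1}-I}.
\]
We call $R$ \emph{good} if $\var(R)\leq\delta$, where $\delta\in(0,\frac12)$ is fixed below.

Let $R$ be good and $x\in R$. Then $\abs{F(y)-F(y')}$ is comparable to $\lambda(x)\abs{y-y'}$ for $y,y'\in R$. In particular
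\begin{equation}\label{size}
\ell(R)\lambda(x)\leq C\diam F(R).
\end{equation}
The triple $(F/\lambda(x),g,h\circ F)$ is $\Lambda$-admissible on $R$, with $\Lambda$ independent of $R$ and $\delta$. We fix $\delta$ so small that $[DF/\lambda(x)]_{*,R}\leq C\delta\leq\delta_0$. By \eqref{size}, we have $\ell(R)^\alpha[h\circ F]_{\alpha,R}\leq C(\diam F(R))^\alpha$. Since $F$ is uniformly continuous, Proposition \ref{epsreg} gives
\begin{equation}\label{goodest}
\ell(R)^\alpha[DF]_{\alpha,R}\leq C\lambda(x)
\end{equation}
for all sufficiently small good cubes.

\smallskip\noindent\textbf{Blow-ups.}
Let $x_j\in Q$ and $\rho_j\to0$. Let $D$ be $\R^n$ or an open or closed orthant, and fix $z\in D$. Suppose that for each cube $D'\subset D$ there is $\kappa>0$ such that, for large $j$, the cube $x_j+\rho_jD'$ lies in $Q^\circ$ and its subcubes of side at most $\kappa\rho_j$ are good. Chains of good cubes then bound the ratios $\lambda(x_j+\rho_jx)/\lambda(x_j+\rho_jz)$ above and below for $x\in D'$. By \eqref{goodest}, a subsequence of
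\[
\frac{F(x_j+\rho_jx)-F(x_j+\rho_jz)}{\rho_j\lambda(x_j+\rho_jz)}
\]
converges in $C^1$ on every cube in $D$. Since $g$ and $h\circ F$ are uniformly continuous, the limit is conformal for constant metrics. Its function $u$ in Lemma \ref{liouville} is the limit of $\lambda(x_j+\rho_jz)/\lambda(x_j+\rho_jx)$. We call this limit a blow-up on $D$.

The first two steps are needed only in the Riemannian case.

\smallskip\noindent\textbf{Step 1.}
\emph{If $g$ is Riemannian, there is $\kappa>0$ such that every cube $R\subset Q$ with $\ell(R)\leq\kappa\dist(R,\p Q)$ is good.}

Otherwise there are cubes $Q_j\subset Q^\circ$ containing cubes $R$ with $\var(R)\geq\delta$ and $\dist(R,\p Q_j)/\ell(R)\geq j$. Among the subcubes of $Q_j$ with $\var\geq\delta$, choose $R_j=x_j+\rho_j[0,1]^n$ to maximize this ratio. The maximum exists because $DF$ is uniformly continuous on $Q_j$. We have $\rho_j\to0$. For large $j$, maximality shows that the cubes of side at most $\rho_j/2$ within any fixed multiple of $\rho_j$ from $x_j$ are good.

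We obtain a blow-up on $\R^n$. It is not affine, since $\var(R_j)\geq\delta$. But its function $u$ is positive on all of $\R^n$, which contradicts Lemma \ref{liouville}.

\smallskip\noindent\textbf{Step 2.}
Put $\psi=\lambda^{-1/2}$ and $l=\ell(Q)/4$. For $e\in\{\pm1\}^n$, let $Q(x,e)$ be the cube with opposite vertices $x$ and $x+le$. \emph{If $g$ is Riemannian, there is $t_0\in(0,l/5)$ such that whenever $Q(x,e)\subset Q$ and $0<t\leq t_0$,}
\begin{equation}\label{growth}
\psi(x+2te)\geq\tfrac32\psi(x+te)\quad\Longrightarrow\quad\psi(x+4te)\geq\tfrac32\psi(x+2te).
\end{equation}

Otherwise take counterexamples $(x_j,e,t_j)$ with $t_j\to0$. By Step 1 there is a blow-up, with $\rho_j=t_j$, on the open orthant containing $e$. The function $\phi(t)=u(te)^{1/2}$ satisfies $\phi(2)\geq\frac32\phi(1)$ and $\phi(4)\leq\frac32\phi(2)$. It is positive and convex by Lemma \ref{liouville}. Hence
\[
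\phi(4)\geq\phi(2)+2(\phi(2)-\phi(1))\geq\tfrac53\phi(2),
\]
a contradiction.

\smallskip\noindent\textbf{Step 3.}
\emph{All sufficiently small cubes in $Q^\circ$ are good.}

Otherwise there are cubes $Q_j\subset Q^\circ$ with $\ell(Q_j)\geq2l$ such that a smallest cube $R_j\subset Q_j$ with $\var(R_j)\geq\delta$ has side $\rho_j\to0$. All smaller cubes in $Q_j$ are good, and $\var(R_j)=\delta$. We can choose opposite vertices $x_j$ and $x_j+\rho_je$ of $R_j$ so that $Q(x_j,e)\subset Q_j$. Along a subsequence $e$ is fixed. We obtain a blow-up on a closed orthant, and it is not affine.

If $DF$ and $(DF)^{-1}$ are bounded, then $u$ is a polynomial bounded on an orthant. It is therefore constant, contrary to Lemma \ref{liouville}.

If $g$ is Riemannian, then $u=a\abs{x-x_0}_g^2$. Fix $L$ so large that $u(2Le)>\frac94u(Le)$. For large $j$, the left inequality in \eqref{growth} holds with $x=x_j$ and $t=L\rho_j$. By Step 2 it continues to hold as $t$ is doubled, until $t$ reaches $(t_0,2t_0]$. Each doubling multiplies $t\lambda(x_j+te)$ by at most $2(2/3)^2<1$. Thus, for some $t_j\in(t_0,2t_0]$,
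\[
t_j\lambda(x_j+t_je)\leq L\rho_j\lambda(x_j+L\rho_je)\leq C\rho_j\lambda(x_j)\leq C\diam F(R_j)\to0.
\]
The points $x_j+t_je$ have distance at least $t_0$ from $\p Q$, so $\lambda$ is bounded below at them. This contradiction proves Step 3.

By Step 3, $\lambda$ and $\lambda^{-1}$ are bounded in $Q^\circ$. By \eqref{goodest}, $DF$ is uniformly continuous there. The proposition follows.
\end{proof}

\subsection{Indefinite metrics}
We write $B_a^+=\{x:\abs x<a,\ x^n>0\}$.

\begin{Lemma}\label{null}
Let $g,h\in C^r$ be indefinite, $r>1$. Let $F$ be conformal in $B_a^+$ and continuous on its closure. Then $(DF)^{-1}$ is bounded near $0$. If $r\geq2$, so is $DF$.
\end{Lemma}

\begin{proof}
By Proposition \ref{higher}, $F$ is $C^2$ in $B_a^+$. Since $n\geq3$, the null cone of $g(0)$ is not contained in the union of two hyperplanes. Hence near $0$ there is a continuous frame $k_1,\dots,k_n$ of null vectors with $k_i^n>0$.

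For $x\in B_a^+$ near $0$, Peano's theorem gives a geodesic $\gamma:[0,t_0]\to B_a^+$ with $\gamma(0)=x$ and $\dot\gamma(0)=k_i(x)$. Here $t_0$ is small and independent of $x$, and $\dot\gamma$ stays close to $k_i(0)$. The geodesic is null, and $\gamma(t_0)$ lies in a fixed compact subset of $B_a^+$. Put $K=e^{-2\sigma}DF\,\dot\gamma$. Formula \eqref{christoffel} gives
\[
\frac d{dt}(F\circ\gamma)=e^{2\sigma}K,\qquad \dot K=-e^{2\sigma}\tilde\Gamma(K,K).
\]
Let $\tau$ be the Euclidean arclength of $F\circ\gamma$. Then $\abs{dK/d\tau}\leq C_0\abs K$, where $C_0$ bounds $\tilde\Gamma$. In particular the Euclidean curvature of $F\circ\gamma$ is at most $C_0$.

An arc of length $1/C_0$ with this curvature bound has diameter at least $1/(2C_0)$. By the continuity of $F$, we may choose $t_0$ and the neighborhood of $0$ so small that $F\circ\gamma$ has smaller diameter. Its length is then less than $1/C_0$. So $\abs K$ is comparable to $\abs{K(t_0)}$ along $\gamma$, and
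\begin{equation}\label{Kbound}
C^{-1}\leq\abs K\leq C,\qquad\int_0^{t_0}e^{2\sigma(\gamma(t))}\,dt\leq C,
\end{equation}
with $C$ independent of $x$. Since the $k_i$ form a frame, the matrix
\begin{equation}\label{adjoint}
e^{-2\sigma}DF=(h\circ F)^{-1}(DF)^{-T}g
\end{equation}
is bounded near $0$. This proves the first claim.

If $r\geq2$, then by \eqref{schouten} the function $u=e^{-\sigma\circ\gamma}$ satisfies
\[
\ddot u=-P^g(\dot\gamma,\dot\gamma)\,u+P^h(K,K)\,u^{-3}.
\]
Therefore $\mathcal E=\dot u^2+u^2+u^{-2}$ satisfies $\abs{\dot{\mathcal E}}\leq C(1+u^{-2})\mathcal E$. The value $\mathcal E(t_0)$ is bounded, so \eqref{Kbound} and Gr\"onwall's inequality bound $\mathcal E(0)$. Thus $e^{2\sigma}$ is bounded near $0$, and so is $DF$ by \eqref{adjoint}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Interior points.} Here the claim is Proposition \ref{higher}.

\smallskip\noindent\textbf{Boundary points.}
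Choose charts centered at $p\in\p M$ and at $F(p)$. The point $p$ has a neighborhood in $M$ that is a cube. In cases (a) and (d) the claim follows from Propositions \ref{uptoboundary} and \ref{higher}. We may thus assume that $g$ is indefinite. Then Lemma \ref{null} reduces (b) to (d).

In case (c), the lemma gives $\abs{(DF)^{-1}}\leq C$ in some $B_a^+$. The mapping $F$ is open in the interior, so it takes interior points to interior points. Choose $b\leq a/(8C)$ with $\overline{B_b^+}$ in the target chart, and then $a'<a/2$ with $F(B_{a'}^+)\subset B_b^+$. Fix $x_0\in B_{a'}^+$.

Every segment in $B_b^+$ starting at $F(x_0)$ lifts under $F$ to a path in $B_a^+$ starting at $x_0$. Indeed, a partial lift has length at most $a/4$, and it cannot tend to a point of $\{x^n=0\}$ because $F(\p M)\subset\p N$. The lifts define a $C^1$ mapping $G:B_b^+\to B_a^+$ with $F\circ G=\mathrm{id}$. The subset of $B_{a'}^+$ where $G\circ F=\mathrm{id}$ is open, closed and contains $x_0$, so it is all of $B_{a'}^+$.

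The mapping $G$ is conformal and Lipschitz. It extends continuously to $\overline{B_b^+}$, with $G(0)=0$. By Lemma \ref{null} applied to $G$, the matrix $DF=(DG)^{-1}\circ F$ is bounded near $0$. So (d) holds.
\end{proof}

\section{Causal mappings in Lorentzian geometry}\label{sec_lorentz}

In this section we prove Theorem \ref{causal}. We write $x=(x^0,\vec x)$ and denote the Minkowski metric by $\eta$ and the standard basis by $e_0,\dots,e_{n-1}$. We use charts centered at $p$ and $F(p)$ in which $g(0)=h(0)=\eta$ and $e_0$ is future directed. All causal curves are future directed.

\subsection{Causal homeomorphisms are bi-Lipschitz}
The idea is to measure how far a small time translation in the target moves a point of the source. We show that this displacement is controlled by the displacements at four distant points, which we are free to choose well.

\begin{Proposition}\label{bilip}
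A causal homeomorphism between spacetimes with locally Lipschitz metrics is locally bi-Lipschitz.
\end{Proposition}

\begin{proof}
By symmetry it suffices to prove that $F^{-1}$ is Lipschitz near $F(p)$. Let $\eps>0$ be a small constant depending only on $n$. We dilate the two charts and multiply the metrics by constants. We may then assume that $g$ on $B=B(0,100)$ and $h$ on $B(0,1)$ differ from $\eta$ by at most $\eps$ and have Lipschitz constants at most $\eps$, and that $F(B)\subset B(0,\frac14)$.

The relations $\ll$ and $\leq$ are taken in $B$ or in $F(B)$. Future causal vectors satisfy $\abs v\leq2v^0$. Hence causal curves in $B$ with end points in $B(0,10)$ stay in $B(0,50)$. In Steps 1--4, constants $C,C_1,C_2$ are independent of $\eps$.

\smallskip\noindent\textbf{Step 1: moving causal curves.}
Let $m$ be either metric. Let $Y$ be an affine vector field with $\abs Y,\abs{DY}\leq s$ on the chart, where $s>0$ is small, and suppose that
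\begin{equation}\label{Ycond}
\eta(DYv,v)=-\mu(v^0)^2\ \text{ for all }v,\qquad\mu\geq C_1(\eps s+s^2).
\end{equation}
If $C_1$ is large and $v$ is causal at $x$, then
\[
m_{x+Y(x)}(v+DYv,v+DYv)\leq m_x(v,v)-2\mu(v^0)^2+C(\eps s+s^2)\abs v^2\leq-\mu(v^0)^2.
\]
Thus $\mathrm{id}+Y$ maps a causal curve to a uniformly timelike Lipschitz curve, as long as it remains in the chart. Any sufficiently fine polygon inscribed in the latter is timelike.

We apply this first in the source. Let $x\leq z$ be points of $B(0,10)$, and assume that $w=z-x$ has $w^0\geq\frac12$. For vectors $a,b$ with $0<\abs a+\abs b\leq\eps$, we claim that
\begin{equation}\label{move}
-\eta(b-a,w)\geq C_2\eps(\abs a+\abs b)\quad\Longrightarrow\quad x+a\ll z+b.
\end{equation}
Put $\mu=-\eta(b-a,w)/(w^0)^2$ and $d=b-a-\mu w^0e_0$, so that $\eta(d,w)=0$. The linear map $Sv=(v^0d+\eta(d,v)e_0)/w^0$ satisfies $\eta(Sv,v)=0$ and $Sw=d$. The field
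\[
Y(y)=a+S(y-x)+\mu(y^0-x^0)e_0
\]
has $Y(x)=a$ and $Y(z)=b$. If $C_2$ is large, it satisfies \eqref{Ycond} with $s=C(\abs a+\abs b)$. This proves \eqref{move}.

For $x\in B(0,10)$ and small $\delta>0$ define
\[
X(x,\delta)=F^{-1}(F(x)+\delta e_0)-x,\qquad f(x,\delta)=X^0(x,\delta).
\]
These functions are continuous, and they tend to zero uniformly as $\delta\to0$. Since $F^{-1}$ is causal, $f$ is positive and increasing in $\delta$, and $\abs X\leq2f$.

In the target, the field $Y(y)=t(1+y^0)e_0$ satisfies \eqref{Ycond} for small $t>0$. If $x\ll z$ in $B(0,10)$, then $F(x)$ and $F(z)$ are joined by a causal curve in $F(B(0,50))$. For uniformly small $t$, the moved curve lies in $F(B)$. Choose $t$ with $t(1+F^0(x))=\delta$ and return to the source. For all small $\delta$ we obtain
\begin{equation}\label{shift}
x\ll z\quad\Longrightarrow\quad x+X(x,\delta)\leq z+X(z,\delta')\ \text{ for some }\delta'\in(0,2\delta].
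\end{equation}

\smallskip\noindent\textbf{Step 2: arrival times.}
For $x\in B(0,5)$ and $\frac34<\abs{\vec z-\vec x}<2$ let
\[
T(x,\vec z)=\inf\{t:x\ll(t,\vec z)\}=x^0+\abs{\vec z-\vec x}+O(\eps).
\]
By \eqref{move}, $x\ll z$ implies $x+a\ll z+b+3(\abs a+\abs b)e_0$ for small $a,b$. Hence $T$ is continuous. We write $x\to z$ if $z^0=T(x,\vec z)$.

\smallskip\noindent\textbf{Step 3: two opposite light signals.}
Let $e$ be a spatial unit vector. Suppose that $x\to z_\pm$, where $z_\pm-x$ is within $1/100$ of $e_0\pm e$. We claim that, for uniformly small $\delta$,
\begin{equation}\label{harnack}
f(x,\delta)\leq100\max_\pm f(z_\pm,2\delta).
\end{equation}

Put $a=X(x,\delta)$. The two numbers $-\eta(a,e_0\pm e)$ have sum $2a^0$. Choose the sign for which this number is at least $a^0$, and let $z=z_\pm$. Suppose that $f(z,2\delta)<a^0/100$. Take $z'=z+te_0$, with $0<t<a^0/4$ so small that also $f(z',2\delta)<a^0/100$.

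We have $x\ll z'$. By \eqref{shift}, $x+a\leq z'+b$ for a vector $b$ with $\abs b\leq a^0/50$. For small $\delta$, the vector $w=z'+b-x-a$ is within $1/50$ of $e_0\pm e$. Therefore
\[
-\eta\big(a-b-\tfrac14a^0e_0,\,w\big)\geq\tfrac12a^0.
\]
Apply \eqref{move} to the points $x+a$ and $z'+b$, with the displacements $-a$ and $-b-\frac14a^0e_0$. It gives $x\ll z'-\frac14a^0e_0$. This point lies strictly below $z$, contrary to $x\to z$. So \eqref{harnack} holds.

\smallskip\noindent\textbf{Step 4: four points suffice.}
For $i,j\in\{\pm1\}$ put $\bar y_{ij}=2e_0+ie_1+je_2$. This is where we use $n\geq3$. Let $\kappa>0$ be small, and let $\abs x<\kappa$ and $\abs{y_{ij}-\bar y_{ij}}<\kappa$. We claim that there are points $z_i$ within $1/500$ of $e_0+ie_1$ such that
\[
x\to z_i\to y_{ij}\qquad\text{for all }i,j.
\]

Fix $i$. For $\xi\in\R^2$ near $(i,0)$, put $\vec z=\xi_1e_1+\xi_2e_2$ and $z=(T(x,\vec z),\vec z)$. The continuous map $\xi\mapsto(T(z,\vec y_{ij})-y_{ij}^0)_{j=\pm1}$ differs by $O(\eps+\kappa)$ from
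\[
\xi\mapsto\big(\abs\xi+\abs{\xi-(i,j)}-2\big)_{j=\pm1}.
\]
This last map vanishes at $(i,0)$, where its components have the independent gradients $(i,-j)$. If $\eps$ and $\kappa$ are small, degree theory gives a zero of the first map within $1/1000$ of $(i,0)$. This proves the claim.

Applying \eqref{harnack} at $x$ and at the points $z_i$, we conclude that
\begin{equation}\label{four}
f(x,\delta)\leq10^4\max_{i,j}f(y_{ij},4\delta).
\end{equation}

\smallskip\noindent\textbf{Step 5: choice of the four points.}
There is $l>0$ such that $F^{-1}$ maps each segment $F(\bar y_{ij})+[0,l]e_0$ into $B(\bar y_{ij},\kappa)$. The sum
\[
\sum_{k=0}^{\lfloor l/(4\delta)\rfloor-1}f\big(F^{-1}(F(\bar y_{ij})+4k\delta e_0),\,4\delta\big)
\]
telescopes, and it is at most $\kappa$. So for each small $\delta$ we can choose $y_{ij}\in B(\bar y_{ij},\kappa)$ with $f(y_{ij},4\delta)\leq8\kappa\delta/l$. By \eqref{four}, there is $A$ such that $f(x,\delta)\leq A\delta$ for all $\abs x<\kappa$ and all small $\delta$.

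Finally, let $y\neq y'$ be close to $0$, and put $d=\abs{y-y'}$. Both points lie chronologically between $y-3de_0$ and $y+3de_0$. Their preimages therefore lie on causal curves from $x=F^{-1}(y-3de_0)$ to $x+X(x,6d)$. Hence
\[
\abs{F^{-1}(y)-F^{-1}(y')}\leq4f(x,6d)\leq24Ad.\qedhere
\]
\end{proof}

\subsection{Differentiability}
We use the Alexandrov--Zeeman theorem \cite{Al67,Ze64}. It states that, for $n\geq3$, a bijection of Minkowski space preserving the causal order in both directions is affine. Its linear part is a positive multiple of an orthochronous Lorentz transformation.

\begin{Proposition}\label{vmo}
Let $F$ be a locally bi-Lipschitz causal homeomorphism between spacetimes. Then $F^*h=c\,g$ almost everywhere, with $c>0$. Moreover $E_0(DF;R)\to0$ as the cube $R$ shrinks to $p$, whether or not $R$ contains $p$.
\end{Proposition}

\begin{proof}
At a point of differentiability, $DF$ is invertible and $F^{-1}$ is differentiable at the image point. By causality, $DF$ and its inverse take future timelike vectors to future causal vectors. So $DF$ maps the future cone onto the future cone, which proves the first claim.

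Let the cubes $x_j+\rho_j[0,1]^n$ shrink to $p$. A subsequence of
\[
F_j(x)=\big(F(x_j+\rho_jx)-F(x_j)\big)/\rho_j
\]
converges locally uniformly, together with the inverses, to a bi-Lipschitz bijection $F_\infty$ of $\R^n$. If $y-x$ is future timelike for $\eta$, then the corresponding segment in $M$ is timelike for large $j$. It follows that $F_\infty(y)-F_\infty(x)$ is future causal. By continuity $F_\infty$ preserves the causal order, and so does its inverse. Hence $F_\infty$ is a linear map of the form stated above.

Put $G_j=F_\infty^{-1}\circ F_j$. It is enough to show that $DG_j\to I$ in $L^2([0,1]^n)$. We know that $G_j\to\mathrm{id}$ uniformly and $DG_j\to I$ weakly. Since the metrics are continuous,
\[
DG_j=\lambda_jL_j+o(1)
\]
uniformly almost everywhere, where $\lambda_j=\abs{\det DG_j}^{1/n}$ and the $L_j$ are uniformly bounded orthochronous Lorentz matrices.

Every such matrix $L$ is a boost multiplied on both sides by spatial orthogonal maps. Its spatial block therefore has the singular values $L_{00},1,\dots,1$. With $\abs L$ the Hilbert--Schmidt norm, we get
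\begin{equation}\label{lorentz}
L_{00}\geq1,\qquad\sum_{i=1}^{n-1}L_{ii}-L_{00}\leq n-2,\qquad\abs L^2=4L_{00}^2+n-4.
\end{equation}
The middle inequality and weak convergence give $\liminf\int\lambda_j\geq1$, where we integrate over $[0,1]^n$. On the other hand, $\int\lambda_j^n=\abs{G_j([0,1]^n)}\leq1+o(1)$. Hence
\[
\int(\lambda_j-1)^2\leq\int(\lambda_j^n-n\lambda_j+n-1)\leq o(1).
\]
It follows that $\int(L_j)_{00}\to1$. By \eqref{lorentz} and boundedness, $(L_j)_{00}\to1$ in $L^2$ and $\int\abs{DG_j}^2\to n=\abs I^2$. The weak convergence is therefore strong.
\end{proof}

\begin{proof}[Proof of Theorem \ref{causal}]
Proposition \ref{bilip} reduces (1) to (2). In case (2), Proposition \ref{vmo} shows that $(F,g,h\circ F)$ satisfies the assumptions of Proposition \ref{epsreg} on a small cube centered at $p$. Thus $F\in C^{1+\alpha}$ near $p$. By continuity $F$ is conformal there, and $DF$ is invertible. The last claim follows from Proposition \ref{higher}.
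\end{proof}

A spacetime is \emph{strongly causal} if every point has arbitrarily small neighborhoods that are causally convex, that is, contain every causal curve whose end points they contain.

\begin{Corollary}\label{cor}
Let $F$ be a bijection between strongly causal spacetimes with locally Lipschitz metrics. Assume that $x\ll y$ if and only if $F(x)\ll F(y)$. Then $F$ is a conformal diffeomorphism of class $C^{1+\alpha}$ for all $\alpha<1$. This applies in particular if $F$ preserves the time separation function.
\end{Corollary}

\begin{proof}
The open sets $\{z:x\ll z\ll y\}$ form a basis of the topology, so $F$ is a homeomorphism. Given a timelike curve in $U$, subdivide it so that the images of consecutive division points lie in a common causally convex subset of $F(U)$. Timelike curves joining these images stay in $F(U)$. The same argument applies to $F^{-1}$. Hence $F$ is causal and Theorem \ref{causal} applies. For Lipschitz metrics the time separation from $x$ to $y$ is positive exactly when $x\ll y$, see \cite{CG12}. This gives the last claim.
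\end{proof}

\section{Counterexamples}\label{sec_examples}

\begin{proof}[Proof of Theorem \ref{sharp}]
\textbf{(1)} Let $\eta$ be a constant metric of the given signature, and let $b\in\R^n$ be nonzero. The quadratic vector field $K(x)=2\eta(b,x)x-\eta(x,x)b$ satisfies $\eta(DKv,v)=2\eta(b,x)\eta(v,v)$. Near the origin put
\[
F(x)=x+\chi(x)K(x),\qquad\chi(x)=\log\log(1/\abs x),\qquad F(0)=0.
\]
Then $F$ is a $C^1$ diffeomorphism near $0$, with $DF(0)=I$. It is not $C^{1,1}$, since $\abs{F(x)-x}/\abs x^2$ is unbounded.

We have $F^*\eta=c\,\eta+E$ with $c=1+4\chi\,\eta(b,x)$. The tensor $E$ consists of terms linear in $K\otimes d\chi$ and terms quadratic in $D(\chi K)$. Hence, for small $x\neq0$,
\[
\abs E+\abs x\abs{DE}\leq\frac{C\abs x}{\log(1/\abs x)},\qquad\abs{Dc}\leq C\chi.
\]
So $g=\eta+E/c$ is a $C^1$ metric near $0$, and $F^*\eta=c\,g$.

\smallskip\noindent\textbf{(2)} Use coordinates $(u,v,z)\in\R\times\R\times\R^{n-2}$, and let $q$ be a constant metric on $\R^{n-2}$ of any signature. Define
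\[
g=-du\,(2\,dv+\abs v^\alpha du)+q,\qquad F(u,v,z)=(u+\psi(v),-v,z),
\]
where $\psi(v)=2\int_0^v\abs s^{-\alpha}ds$. The metric is $C^\alpha$, and $F$ is a continuous involution. Write $F=(U,V,z)$. For $v\neq0$,
\begin{equation}\label{swap}
\abs v^\alpha dU=2\,dv+\abs v^\alpha du,\qquad 2\,dV+\abs V^\alpha dU=\abs v^\alpha du.
\end{equation}
Thus $F^*g=g$ there. The function $\psi$ is not Lipschitz on either side of $0$, which proves (2).

\smallskip\noindent\textbf{(3)} Let $q$ be Euclidean. We orient time so that the future causal cone is given by
\[
\dot u\geq0,\qquad2\dot v+\abs v^\alpha\dot u\geq0,\qquad\dot u\,(2\dot v+\abs v^\alpha\dot u)\geq\abs{\dot z}^2.
\]
By \eqref{swap}, $DF$ preserves this cone for $v\neq0$.

Let $\gamma$ be a Lipschitz causal curve on a compact interval. On each component $J$ of the set $\{t:v(t)\neq0\}$ we have $(\psi\circ v)'\geq-\dot u\geq-C$. The total increment of $\psi\circ v$ over $J$ is zero, except for at most two components. So $\int_J\abs{(\psi\circ v)'}\leq2C\abs J$ for all other $J$, and the integral is finite for the exceptional ones. It follows that $\psi\circ v$ is absolutely continuous. Both its derivative and $\dot v$ vanish almost everywhere on $\{t:v(t)=0\}$.

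Thus $F\circ\gamma$ is absolutely continuous, and almost everywhere on that set it has the same position and velocity as $\gamma$. After reparametrization by Euclidean arclength, it is a Lipschitz causal curve with the same Lorentzian length as $\gamma$. Since $F^{-1}=F$, the time separation is preserved.

Finally, put $\theta(v)=\operatorname{arsinh}v$ and $\tau=u+\theta(v)$. Along a causal curve,
\[
\dot\tau=\big(1-\tfrac12\theta'\abs v^\alpha\big)\dot u+\tfrac12\theta'\,(2\dot v+\abs v^\alpha\dot u),\qquad\theta'\abs v^\alpha\leq1.
\]
In particular $0\leq\dot u\leq2\dot\tau$. So while $\tau$ stays bounded, $u$ and $v$ stay bounded and the Euclidean speed is at most $C\dot\tau$. Hence $g$ is strongly causal and the level sets of $\tau$ are Cauchy hypersurfaces. This implies global hyperbolicity, also for continuous metrics \cite{Sa16}.
\end{proof}

\appendix

\section{Two formulas in conformal geometry}

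Let $F\in C^2$ satisfy $F^*h=e^{2\sigma}g$, where $g,h\in C^1$. Denote the Christoffel symbols of $g$ and $h$ by $\Gamma$ and $\tilde\Gamma$, and write $\sigma_a=\p_a\sigma$ and $\sigma^a=g^{ab}\sigma_b$. Comparing the Christoffel symbols of the two sides gives
\begin{equation}\label{christoffel}
\p_a\p_bF^i=-\tilde\Gamma^i_{jk}(F)\,\p_aF^j\p_bF^k+\big(\Gamma^c_{ab}+\delta^c_a\sigma_b+\delta^c_b\sigma_a-g_{ab}\sigma^c\big)\p_cF^i.
\end{equation}

Let $P^g=\frac1{n-2}\big(\mathrm{Ric}(g)-\frac{R(g)}{2(n-1)}g\big)$ be the Schouten tensor. If $g,h\in C^2$, then in the sense of distributions
\begin{equation}\label{schouten}
\nabla d\sigma=P^g-F^*P^h+d\sigma\otimes d\sigma-\tfrac12g^{-1}(d\sigma,d\sigma)\,g.
\end{equation}
To see this, note that the Schouten tensor of a metric $m$ has the form $\p(a(m)\p m)+b(m)(\p m,\p m)$ with smooth $a$ and $b$. It therefore extends continuously from $C^1$ metrics to distributions. Mollifying $F$ shows that $P^{F^*h}=F^*P^h$. Mollifying $\sigma$ shows that the classical formula for $P^{e^{2\sigma}g}$ remains valid. Equating the two expressions gives \eqref{schouten}.

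\section{A Korn type inequality}

The next lemma is a variant of the trace-free Korn inequality, for which see \cite{Re94}. We include the proof in order to show that the signature plays no role. It uses the inequality of Ne\v cas \cite{Ne66}, see also \cite{AG94}: on a bounded Lipschitz domain, for every integer $k$ and $f\in H^k$,
\[
\norm f_{H^k}\leq C\big(\norm f_{H^{k-1}}+\norm{Df}_{H^{k-1}}\big).
\]

\begin{Lemma}\label{korn}
Let $n\geq3$, and let $m$ be a constant symmetric matrix with $\abs m,\abs{m^{-1}}\leq\Lambda$. Let $v\in H^1(Q^\circ;\R^n)$ and $\phi\in L^2(Q)$, and put $S=Dv+Dv^T-\phi\,m$. Then
\[
E_1(Dv;Q)\leq C(n,\Lambda)\,E_1(S;Q).
\]
\end{Lemma}

\begin{proof}
By scaling, we may assume that $Q$ is the unit cube. The tensor $e_{ab}=\p_av_b+\p_bv_a=S_{ab}+\phi\,m_{ab}$ satisfies
\begin{gather*}
2\,\p_a\p_bv_c=\p_ae_{bc}+\p_be_{ac}-\p_ce_{ab},\\
\p_a\p_be_{cd}+\p_c\p_de_{ab}-\p_a\p_de_{bc}-\p_b\p_ce_{ad}=0
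\end{gather*}
in the sense of distributions. Contracting the second identity with $m^{cd}$ expresses
\[
(n-2)\,\p_a\p_b\phi+m_{ab}\,m^{cd}\p_c\p_d\phi
\]
as a linear combination of the entries of $D^2S$. The trace of this expression is $2(n-1)m^{cd}\p_c\p_d\phi$. Since $n\geq3$, the entries of $D^2\phi$ are thus linear combinations of those of $D^2S$. By the first identity, so are the entries of $D^3v$. The coefficients are bounded in terms of $n$ and $\Lambda$. Therefore, for every affine $P$,
\[
\norm{D^3v}_{H^{-2}}\leq C\norm{D^2(S-P)}_{H^{-2}}\leq C\norm{S-P}_{L^2}.
\]

The Ne\v cas inequality with $k=0$ and $k=-1$ gives
\[
\norm f_{L^2}\leq C\big(\norm f_{H^{-1}}+\norm{D^2f}_{H^{-2}}\big).
\]
The embedding $L^2\subset H^{-1}$ is compact, and the kernel of $D^2$ consists of the affine functions. The usual compactness argument then yields $E_1(f;Q)\leq C\norm{D^2f}_{H^{-2}}$. Taking $f=Dv$ proves the lemma.
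\end{proof}

\end{document}
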